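\documentclass[10pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lZ}{\mathsf{Z}}
\newcommand{\lQ}{\mathsf{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rs}{R_{\Sigma}}
\begin{document}
\title{The Approximate Capacity Region of the Gaussian MIMO Interference Channel with Conferencing Encoders, Conferencing Decoders, and Rate-Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
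A two-user Gaussian MIMO interference channel is studied whose terminals cooperate over eight noiseless links: two between the encoders, two between the decoders, and one from each decoder to each encoder. For all channel matrices and all link capacities, the capacity region is determined within $\kappa M$ bits per user, where $M$ is the number of antennas and $\kappa$ is an absolute constant. The same inequalities give the exact capacity region of every linear deterministic channel with these links. It is also shown that reversing the whole network preserves the region up to the same kind of gap. The upper bound holds for arbitrary interactive protocols. The achievable scheme lets each decoder hash its observation modulo the codebooks that the recipient should not decode. This allows zero-forcing, receiver conferencing, and feedback to operate together.
\end{abstract}

\section{Introduction}
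Cooperation is a natural remedy for interference, but the links that carry it have limited capacity. One would therefore like to know what each link is worth, and how that depends on the other links that are present. Transmitter cooperation, receiver cooperation, and feedback have each been analyzed with their own schemes and bounds. These schemes do not simply combine. For example, a signal that the encoders zero-force at one receiver is still strong at the other, and it corrupts whatever that receiver forwards. In this work, all three forms of cooperation are treated at once.

\textbf{\emph{Prior Works}}. Without cooperation, the Han-Kobayashi (HK) scheme \cite{HK} is within a constant gap of capacity, both for scalar \cite{ETW} and for MIMO channels \cite{KV}. Conferencing encoders were introduced in \cite{Willems}. Bagheri, Motahari, and Khandani \cite{BMK}, whose paper is the starting point here, approximate the capacity region of the scalar Z-interference channel with conferencing encoders within 1.71 bits per user. Wang and Tse approximate the region of the general scalar channel within 6.5 bits when only the encoders confer \cite{WTtx}, and within 2 bits when only the decoders confer \cite{WTrx}. They also observe that these two problems are reciprocal. The result for decoders is extended to MIMO channels in \cite{AAWrx}.

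Unlimited feedback from each decoder to its own encoder is treated in \cite{SuhTse} for scalar channels and in \cite{AAWfb} for MIMO channels. All architectures of unlimited feedback are treated in \cite{Sahai} for symmetric scalar channels. Rate-limited feedback is studied in \cite{Vahid}, where the Gaussian result concerns the sum-capacity of the symmetric channel. For in-band cooperation at one end of the channel, the sum-capacity is approximated in \cite{PV}. Conferencing at both ends has been considered for compound multiple access channels \cite{Simeone} and, in terms of multiplexing gain, for Wyner's network \cite{Wigger}. No published constant-gap region seems to be available for the interference channel in which both ends confer, even with single antennas and no feedback.

\textbf{\emph{Contributions and Relation to Previous Works}}. The capacity region is characterized within a constant gap per antenna when all eight links are present with \emph{arbitrary} capacities. The corresponding linear deterministic problem is solved exactly. The models of \cite{BMK,WTtx,WTrx,AAWrx,Vahid} are special cases. The constant is not evaluated, and no improvement of the gaps known for those special cases is claimed.

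Two ingredients make the general problem tractable. The first is a description of the region with four auxiliary real numbers, from which a rate allocation can be read off with no Fourier-Motzkin elimination. The second is a single relaying operation, \emph{hashing modulo a codebook}, which serves all six links leaving the decoders. It removes a set of codewords from an observation without decoding them.

Several tools are taken from earlier work. The private and common layers are those of \cite{HK,ETW}, and the two cooperative layers follow \cite{WTtx}. Hash-and-forward is due to \cite{CoverKim} and backward decoding to \cite{WvdM}. Lattice structure is used for related purposes in \cite{NG,Vahid}, and the covering argument in Lemma \ref{lem:hash} is Ruzsa's \cite{TaoVu}. In the upper bound, the rounding of signals follows \cite{ADT,AK}, the genie used for (\ref{eq:g}) is adapted from \cite{WTtx}, and the proof of (\ref{eq:h}) is in the spirit of dependence balance \cite{HW}.

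Section \ref{sec:model} gives the model and the main results. Section \ref{sec:ub} states the upper bound, and Section \ref{sec:ach} develops the achievable scheme. Section \ref{sec:comp} compares the roles of the different links, and Section \ref{sec:concl} concludes. The proofs and the gap analysis are collected in the appendices.

\textbf{\emph{Notation}}. Logarithms are binary, $\{i,j\}=\{1,2\}$, and $x^+\triangleq\max\{x,0\}$. The Euclidean norm is $|\cdot|$. For a matrix $\Phi$, let $\C(\Phi)\triangleq\frac12\log\det(I+\Phi\Phi^T)$. Every constant hidden in $O(\cdot)$ is absolute. The relation $x\lesssim y$ means $x\le y+O(M)$, and $x\approx y$ means $x\lesssim y\lesssim x$. Matrices act on blocks symbol by symbol.

\section{System Model and Preliminaries}\label{sec:model}
The channel is
\begin{equation}
Y_i=A_iX_i+B_jX_j+N_i,\qquad \bH\triangleq\begin{bmatrix}A_1&B_2\\B_1&A_2\end{bmatrix},
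\end{equation}
where $A_i,B_i$ are real $M\times M$ matrices known to all terminals. The noises $N_i\sim\cN(0,I)$ are independent across receivers and time. The block row of $\bH$ that produces $Y_i$ is denoted by $\bH_i$. The power constraint is $\frac1n\sum_{k=1}^n\mathbb{E}|X_i[k]|^2\le M$. Other powers can be absorbed into $\bH$, unequal antenna numbers are handled by padding with zeros, and a complex channel is a real one with $2M$ antennas.

The eight noiseless links have the following capacities, in bits per channel use.
\begin{center}
\begin{tabular}{cll}
$t_i$ & Encoder $i$ $\to$ Encoder $j$ & transmitter conferencing\\
$r_i$ & Decoder $j$ $\to$ Decoder $i$ & receiver conferencing\\
$f_i$ & Decoder $j$ $\to$ Encoder $j$ & direct feedback\\
$g_i$ & Decoder $i$ $\to$ Encoder $j$ & cross feedback
\end{tabular}
\end{center}
The index $i$ names the user whose message the link carries in the scheme below. In particular, $t_i$, $f_i$, and $g_i$ all end at Encoder $j$.

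A code is a fixed schedule of $n$ channel uses and finitely many link transmissions, in any order. Each transmitted symbol is a function of what its sender has received so far and, for Encoder $i$, of the message $m_i$. On a link of capacity $C$, the product of the alphabet sizes is at most $2^{nC}$. The messages are independent and uniform, with rates $R_1$ and $R_2$, and Decoder $i$ estimates $m_i$ at the end. Achievability refers to vanishing average error probability. Let $\Rs\triangleq R_1+R_2$.

Define
\begin{gather*}
a_i\triangleq\C(A_i),\quad b_i\triangleq\C(B_i),\quad c_i\triangleq\C\left(\begin{bmatrix}A_i\\B_i\end{bmatrix}\right),\quad d_i\triangleq\C(\bH_i),\quad h\triangleq\C(\bH),\\
\alpha_i\triangleq\C\left(\begin{bmatrix}A_i&B_j\\B_i&0\end{bmatrix}\right),\quad
\beta_i\triangleq\C\left(\begin{bmatrix}A_i&B_j&0\\0&A_j&B_i\end{bmatrix}\right),\quad
\gamma_i\triangleq\C\left(\begin{bmatrix}A_i&B_j\\0&A_j\\B_i&0\end{bmatrix}\right).
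\end{gather*}
Let $\mathcal{R}(\Delta)$ be the set of nonnegative pairs $(R_1,R_2)$ for which there are $\sigma_1,\sigma_2,\tau_1,\tau_2\ge0$ satisfying, for $i=1,2$,
\begin{equation}\label{eq:st}
\sigma_i+\tau_i+g_i\ge b_i
\end{equation}
and
\begin{subequations}\label{eq:region}
\begin{align}
\Rs&\le h+\Delta\label{eq:a}\\
R_i&\le a_i+t_i+r_i+f_i+\Delta\label{eq:b}\\
\Rs&\le c_i+d_j-b_i+t_i+r_j+\Delta\label{eq:c}\\
R_i+\sigma_j&\le d_i+r_i+\Delta\label{eq:d}\\
R_i+\tau_i&\le c_i+t_i+\Delta\label{eq:e}\\
R_i+\sigma_j+\tau_i&\le\alpha_i+t_i+r_i+f_j+\Delta\label{eq:f}\\
\Rs+\sigma_i&\le\beta_i+r_1+r_2+f_i+\Delta\label{eq:g}\\
\Rs+\tau_i&\le\gamma_i+t_1+t_2+f_j+\Delta.\label{eq:h}
\end{align}
\end{subequations}
Informally, $\sigma_i$ is the part of the cross link $B_i$ that User $i$ fills with interference, and $\tau_i$ is the part that it leaves empty.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that the following holds for all $M$, $\bH$, and link capacities. Every achievable pair lies in $\mathcal{R}(10M)$. Conversely, if $(R_1,R_2)\in\mathcal{R}(10M)$, then $\big((R_1-\kappa M)^+,(R_2-\kappa M)^+\big)$ is achievable.
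\end{theorem}

In the Linear Deterministic Model (LDM), the signals and matrices have entries in a finite field $\mathbb{F}_q$, and there is no noise and no power constraint. The matrices are arbitrary; they need not be the shift matrices of \cite{ADT}. For this model, $\C(\Phi)$ is redefined as $\operatorname{rank}(\Phi)\log q$.

\begin{theorem}\label{thm:ldm}
The capacity region of the LDM is $\mathcal{R}(0)$.
\end{theorem}

Theorem \ref{thm:main} is proved in the next two sections, and Theorem \ref{thm:ldm} in Appendix \ref{app:ldm}.

\section{Upper Bounds}\label{sec:ub}
\begin{lemma}\label{lem:ub}
Every achievable pair lies in $\mathcal{R}(10M)$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:ub}.
\end{IEEEproof}
The proof first makes the network deterministic, by revealing a sequence that carries at most $M$ bits per channel use about the messages. Both $\sigma_i$ and $\tau_i$ are then extracted from one entropy, which measures what the terminals of User $j$ learn about $m_i$.

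\section{Achievable Scheme}\label{sec:ach}
\subsection{Signaling}
The vector $X=(X_1,X_2)$ is a sum of codewords from several layers. Layer $\ell$ has a rate $R(\ell)$ and a $2M\times2M$ shaping matrix $0\preceq K_\ell\preceq I$. The message of User $i$ is split over five layers.
\begin{center}
\begin{tabular}{llll}
Layer & $K_\ell$ & Sent by & Decoded by\\\hline
$\lP_i$ (private) & $(I+B_i^TB_i)^{-1}$ & Encoder $i$ & Decoder $i$\\
$\lC_i$ (common) & $I$ & Encoder $i$ & both\\
$\lD_i$ (detour) & $(I+A_i^TA_i)^{-1}$ & Encoder $i$ & both\\
$\lZ_i$ (zero-forced) & $(I+\bH_j^T\bH_j)^{-1}$ & both & Decoder $i$\\
$\lQ_i$ (cooperative common) & $I$ & both & both
\end{tabular}
\end{center}
The first three matrices act on the coordinates of $X_i$ and are zero elsewhere. Layer $\lD_i$ reaches Decoder $i$ only by way of Decoder $j$.

Encoder $i$ also sends three \emph{carrier} layers, which deliver data to Encoder $j$ through the feedback links. These are $\lP_i'$, shaped like $\lP_i$, and $\lC_i'$ and $\lC_i''$, shaped like $\lC_i$.

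A layer is \emph{weak} at Receiver $i$ if $\bH_iK_\ell\bH_i^T\preceq I$. The layers $\lP_j$, $\lP_j'$, $\lZ_j$, and $\lD_i$ are weak at Receiver $i$. For a set $\cS$ of layers, let
\[
R(\cS)\triangleq\sum_{\ell\in\cS}R(\ell),\qquad K_\cS\triangleq\sum_{\ell\in\cS}K_\ell,\qquad \rho_\Phi(\cS)\triangleq\C(\Phi K_\cS^{1/2}).
\]
The abbreviations $\rho_i\triangleq\rho_{\bH_i}$ and $\rho\triangleq\rho_\bH$ are used. The layers decoded by Decoder $i$ form the set
\[
\cF_i\triangleq\{\lP_i,\lZ_i,\lC_1,\lD_1,\lQ_1,\lC_2,\lD_2,\lQ_2\}.
\]

\subsection{Hashing Modulo a Codebook}
Each codebook is a random arithmetic progression on a torus. Fix a block length $n$, and let $L_\ell\triangleq\lceil2^{nR(\ell)}\rceil$. Draw $\zeta_\ell$ uniformly from $(\mathbb{R}/\mathbb{Z})^{2Mn}$, independently for different layers. For $s\ge1$, define
\[
\cA_\ell(s)\triangleq\left\{(k,y)\in\mathbb{Z}\times[-\tfrac s2,\tfrac s2]^{2Mn}:\ |k|\le sL_\ell,\ \ y\equiv k\zeta_\ell\!\!\pmod 1\right\}.
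\]
The \emph{signal} of $(k,y)$ is $x_\ell=\frac1{16}K_\ell^{1/2}y$, and $k$ is its \emph{index}. Codeword $k\in\{0,\dots,L_\ell-1\}$ is the signal of the pair $(k,y)$ with $y\in[-\frac12,\frac12)^{2Mn}$.

There are sixteen layers, so $|X|^2\le nM/2$ always holds and the power constraint is met. With probability tending to one, $|N_i|^2\le2nM$. In that event, the noise at Receiver $i$ plus any set of layers that are weak there has norm at most $\nu\triangleq3\sqrt{nM}$.

For $\Phi\in\{\bH_1,\bH_2,\bH\}$ and a set $\cF$ of layers, let $\cN(\Phi,\cF)$ be the number of nonzero index vectors $(k_\ell)_{\ell\in\cF}$ that admit pairs $(k_\ell,y_\ell)\in\cA_\ell(10)$ with $|\Phi\sum_{\ell\in\cF}x_\ell|\le10\nu$.

\begin{lemma}\label{lem:pack}
$\mathbb{E}\,\cN(\Phi,\cF)\le\sum_{\emptyset\ne\cS\subseteq\cF}2^{n(R(\cS)-\rho_\Phi(\cS)+O(M))}$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:code}.
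\end{IEEEproof}

Now fix $\Phi\in\{\bH_1,\bH_2\}$ and a set $\cM$ of layers that are to be removed. Define
\[
\cE(s)\triangleq\Big\{\Phi\sum_{\ell\in\cM}x_\ell+e:\ x_\ell\text{ is a signal from }\cA_\ell(s),\ |e|\le s\nu\Big\}.
\]
These sets are symmetric and satisfy $\cE(s)+\cE(s')\subseteq\cE(s+s')$.

\begin{lemma}[Hashing modulo $\cM$]\label{lem:hash}
Fix the codebooks and $C\ge0$. There are a random hash function on $\mathbb{R}^{nM}$ with at most $2^{nC}$ values and a test with the following property. Given the hash of $y$ and any vector $\tilde y$, the test accepts if $y-\tilde y\in\cE(1)$. If $y-\tilde y\notin\cE(5)$, it accepts with probability at most $2^{-nC+O(nM)}$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:code}.
\end{IEEEproof}
The loss $O(nM)$ does not depend on the rates of the layers in $\cM$. Those layers therefore consume essentially none of the link, although the sender need not be able to decode them.

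\subsection{Encoding and Decoding}
Transmission lasts $\bar n+1$ blocks. Each of the first $\bar n$ blocks introduces new data for the five message layers of each user. The data for $\lP_i$, $\lC_i$, and $\lD_i$ are sent at once. The data for $\lZ_i$ and $\lQ_i$ are first delivered to Encoder $j$, and both encoders send them in the next block. Layers with no data use index $0$.

The delivery uses the link $t_i$ and the three carriers. The data for $\lZ_i$ may use only $t_i$ and $\lP_i'$. Hence the indices of $\lC_i'$ and $\lC_i''$ depend only on the data for $\lQ_i$.

After each block, Encoder $j$ already knows the codewords of all layers of User $j$, and those of $\lZ_i$ and $\lQ_i$. It recovers the carriers of User $i$ in two steps.
\begin{enumerate}
\item Decoder $j$ hashes $Y_j$ modulo $\{\lC_i,\lC_i',\lD_i\}$ and sends the result over $f_i$. For each candidate codeword of $\lC_i''$, Encoder $j$ forms $\tilde y$ by applying $\bH_j$ to the sum of the candidate and the known codewords. It keeps the candidate that passes the test. The layers $\lP_i$ and $\lP_i'$ act as noise.
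\item Decoder $i$ hashes $Y_i$ modulo $\{\lP_i,\lC_i\}$ and sends the result over $g_i$. Encoder $j$, which now also knows $\lC_i''$, finds $(\lP_i',\lC_i')$ in the same way using $\bH_i$. The layer $\lD_i$ acts as noise.
\end{enumerate}

The decoders work backward from the last block. When Decoder $i$ reaches a block, it has decoded $\lZ_i$, $\lQ_i$, and $\lQ_j$ of the following block. It therefore knows every carrier of the current block except $\lP_j'$, which is weak at Receiver $i$. It subtracts the known carriers and obtains $Y_i^\circ$.

Each Decoder $j$ then hashes $Y_j^\circ$ modulo $\{\lP_j,\lZ_j\}$ and sends the result over $r_i$. Decoder $i$ looks for the unique choice of codewords of $\cF_i$ whose sum $\tilde x$ satisfies two conditions: $|Y_i^\circ-\bH_i\tilde x|\le\nu$, and $\tilde y=\bH_j\tilde x$ passes the test.

\begin{lemma}\label{lem:ach}
Suppose that nonnegative layer rates satisfy, for $i=1,2$,
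\begin{subequations}\label{eq:cond}
\begin{align}
&R(\cS)\lesssim\rho_i(\cS)+r_i\quad\text{for }\cS\subseteq\cF_i,\label{eq:loc}\\
&R(\cS)\lesssim\rho(\cS)\quad\text{for }\cS\subseteq\cF_1\cup\cF_2,\label{eq:glob}\\
&R(\cS)\lesssim\rho_j(\cS)\quad\text{for }\cS\subseteq\{\lC_i,\lC_i',\lC_i'',\lD_i\},\qquad R(\lC_i'')\lesssim f_i,\label{eq:fb1}\\
&R(\cS)\lesssim\rho_i(\cS)\quad\text{for }\cS\subseteq\{\lP_i,\lP_i',\lC_i,\lC_i'\},\qquad R(\lP_i',\lC_i')\lesssim g_i,\label{eq:fb2}\\
&R(\lZ_i)\lesssim t_i+R(\lP_i'),\qquad R(\lZ_i,\lQ_i)\lesssim t_i+R(\lP_i',\lC_i',\lC_i'').\label{eq:route}
\end{align}
\end{subequations}
Then the rates $\big(R(\lP_i,\lC_i,\lD_i,\lZ_i,\lQ_i)-O(M)\big)^+$, $i=1,2$, are achievable.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:code}.
\end{IEEEproof}

\subsection{Rate Allocation}
Let $(R_1,R_2)\in\mathcal{R}(10M)$. It may be assumed that $\sigma_i\le b_i$, since lowering $\sigma_i$ to $b_i$ preserves (\ref{eq:st}) and (\ref{eq:region}). Define
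\begin{equation}\label{eq:alloc}
\begin{aligned}
v_i&\triangleq(R_i-t_i-g_i-\sigma_i)^+, & p_i&\triangleq(\Rs-d_j-r_j)^+,\\
u_i&\triangleq(R_i-t_i-f_i-g_i-v_i)^+, & w_i&\triangleq(R_i-t_i-f_i-a_i)^+,\\
\pi_i&\triangleq\min\{v_i+g_i,\ c_i-b_i\}, & z_i&\triangleq(R_i-t_i-\pi_i)^+,\qquad z_i'\triangleq(z_i-f_i)^+.
\end{aligned}
\end{equation}
The layer rates are
\begin{equation}\label{eq:rates}
\begin{aligned}
&R(\lP_i)=v_i,\qquad R(\lZ_i)=(p_i-v_i)^+,\qquad R(\lD_i)=w_i,\qquad R(\lC_i)=(u_i-w_i)^+,\\
&R(\lQ_i)=\big(R_i-\max\{v_i,p_i\}-\max\{u_i,w_i\}\big)^+,\\
&R(\lP_i')=(\pi_i-v_i)^+,\qquad R(\lC_i')=z_i'-\max\{u_i,w_i\},\qquad R(\lC_i'')=z_i-z_i'.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:gap}
The rates (\ref{eq:rates}) are nonnegative and satisfy (\ref{eq:cond}), and $R(\lP_i,\lC_i,\lD_i,\lZ_i,\lQ_i)\ge R_i$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}
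Lemmas \ref{lem:ub}, \ref{lem:ach}, and \ref{lem:gap} together prove Theorem \ref{thm:main}.

\section{Transmitter vs. Receiver Cooperation}\label{sec:comp}
Familiar bounds reappear when $\sigma_i$ and $\tau_i$ are eliminated. Adding the two instances of (\ref{eq:f}), and omitting $\Delta$, gives
\[
\Rs\le\alpha_1+\alpha_2-b_1-b_2+\sum_{i=1}^2(t_i+r_i+f_i+g_i).
\]
This is the sum-rate bound of \cite{ETW}, with each of the eight links counted once. Adding (\ref{eq:e}) to (\ref{eq:g}) gives
\[
2R_i+R_j\le c_i+\beta_i-b_i+t_i+r_1+r_2+f_i+g_i,
\]
which extends the second type of weighted bound in \cite{WTtx}.

The \emph{reversed network} is obtained by exchanging the roles of Encoder $i$ and Decoder $i$, replacing $\bH$ by $\bH^T$, and reversing every link.

\begin{corollary}
A network and its reversal have the same region $\mathcal{R}(\Delta)$. Hence their capacity regions are within $\kappa M$ bits per user in the Gaussian model, and are equal in the LDM.
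\end{corollary}
\begin{IEEEproof}
Reversal fixes $a_i$, $h$, $\alpha_i$, and $f_i$. It makes the exchanges $b_1\leftrightarrow b_2$, $g_1\leftrightarrow g_2$, $c_i\leftrightarrow d_i$, $t_i\leftrightarrow r_i$, and $\beta_i\leftrightarrow\gamma_j$. After the further exchange $\sigma_i\leftrightarrow\tau_j$, the system (\ref{eq:st})--(\ref{eq:region}) is unchanged.
\end{IEEEproof}

Although the two kinds of conferencing are reciprocal, their gains do not simply add. Consider the LDM over $\mathbb{F}_3$ with $\bH=\left[\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right]$, and measure rates in units of $\log3$. Then $a_i=b_i=c_i=d_i=1$ and $h=\alpha_i=\beta_i=\gamma_i=2$. If $t_1$ or $r_1$ is the only link, (\ref{eq:c}) shows that the sum-capacity remains $1$, however large that link is. If $t_1=r_1=x\le1$, the sum-capacity is $1+x$. It is attained at $(1+x,0)$ with $\sigma_1=\tau_2=1$ and $\sigma_2=\tau_1=0$.

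\section{Conclusion}\label{sec:concl}
One system of inequalities describes the capacity region of the two-user MIMO interference channel under any combination of transmitter conferencing, receiver conferencing, direct feedback, and cross feedback. The description is exact for linear deterministic channels, and it holds within a constant per antenna for Gaussian channels. Up to this gap, it suffices to use each link once per block. Finding a small explicit value of $\kappa$ is left open. Cooperation links that share the band of the main channel are not covered by the result.

\appendices
\section{Proof of the Upper Bound (Lemma \ref{lem:ub})}\label{app:ub}
\subsection{Reduction to a Deterministic Network}
Let $\lfloor\cdot\rceil$ round each coordinate to a nearest integer. At each time, define
\[
U_i\triangleq\lfloor A_iX_i\rceil,\qquad S_i\triangleq\lfloor B_iX_i\rceil,\qquad\hat Y_i\triangleq U_i+S_j,\qquad W_i\triangleq Y_i-\hat Y_i.
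\]
Symbols without a time index denote whole sequences, and $W\triangleq(W_1,W_2)$.

The messages and the past of $W$ determine the current inputs. Each coordinate of $W_i[k]$ is fresh unit-variance noise plus a function of the current inputs that lies in $[-1,1]$. It follows that $I(m_1,m_2;W)\le2nM\cdot\frac12\log2=nM$.

Write $\sH$ and $\sI$ for entropy and mutual information conditioned on $W$. Then
\begin{equation}\label{eq:msg}
\sH(m_i)\ge\sH(m_i|m_j)\ge n(R_i-M),\quad\sH(m_1,m_2)\ge n(\Rs-M),\quad\sI(m_1;m_2)\le nM.
\end{equation}
Given $W$, every signal is a function of $(m_1,m_2)$, and $Y_i$ is equivalent to $\hat Y_i$. All statements about one variable determining another are understood given $W$.

Let $T_i,V_i,F_i,G_i$ be the contents of the links $t_i,r_i,f_i,g_i$. Decoder $i$ observes $O_i\triangleq(\hat Y_i,V_i)$, and Encoder $j$ observes $m_j$ and $J_i\triangleq(T_i,F_i,G_i)$. By Fano's inequality, $\sH(m_i|O_i)=o(n)$. Such terms are omitted below.

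\subsection{Single-Letter Estimates}
Let $\Gamma_i\triangleq(I+B_iB_i^T)^{-1/2}$ and $\tilde Y_j\triangleq\lfloor\Gamma_iA_jX_j\rceil$, which is a function of $X_j$. The following bounds hold for the entropies of single symbols, averaged over time:
\begin{equation}\label{eq:single}
\begin{aligned}
H(U_i)&\le a_i+3.1M, & H(\hat Y_1,\hat Y_2)&\le h+5.5M,\\
H(\hat Y_i)&\le d_i+3.1M, & H(U_i,S_i)&\le c_i+5.5M,\\
H(U_i|S_i)&\le c_i-b_i+3.1M, & H(\hat Y_i,U_j|S_i)&\le\gamma_i-b_i+5.5M,\\
H(\hat Y_i|S_i)&\le\alpha_i-b_i+3.1M, & H(\hat Y_i,\tilde Y_j)&\le\beta_i-b_i+5.5M,\\
H(\hat Y_j|\tilde Y_j)&\le b_i+3.1M. &&
\end{aligned}
\end{equation}
To prove them, evaluate all variables at a uniformly chosen time, so that $\mathbb{E}|X_i|^2\le M$.

Let $\omega_1=\Phi_1X+e_1\in\mathbb{Z}^{lM}$ and $\omega_2=\Phi_2X+e_2\in\mathbb{Z}^M$, where $l\in\{1,2\}$ and the entries of $e_1,e_2$ lie in $[-1,1]$. Let $\Lambda$ be the linear least-squares estimator of $\omega_1$ from $\omega_2$, computed as if $(X,e_1,e_2)$ were a standard Gaussian vector. Then $\omega_1-\Lambda\omega_2=\Psi(X,e_1,e_2)$ for a matrix $\Psi$ with
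\[
\tfrac12\log\det\Psi\Psi^T=\C\left(\left[\begin{smallmatrix}\Phi_1\\\Phi_2\end{smallmatrix}\right]\right)-\C(\Phi_2).
\]
Let $\eta$ be independent and uniform on the centered unit cube. The entropy $H(\omega_1|\omega_2)$ is at most the differential entropy of $\omega_1+\eta-\Lambda\omega_2=\Psi(X,e_1+\eta,e_2)$. The matrix $(\Psi\Psi^T)^{-1/2}\Psi$ has orthonormal rows, and $\mathbb{E}|(X,e_1+\eta,e_2)|^2\le(3+\frac{13}{12}l)M$. The Gaussian maximum entropy bound gives
\[
H(\omega_1|\omega_2)\le\C\left(\left[\begin{smallmatrix}\Phi_1\\\Phi_2\end{smallmatrix}\right]\right)-\C(\Phi_2)+\tfrac{lM}2\log\left(2\pi e\left(\tfrac3l+\tfrac{13}{12}\right)\right).
\]
The last term is below $3.1M$ for $l=1$ and below $5.5M$ for $l=2$. This proves the first eight bounds, with $\Phi_2=0$ when there is no conditioning. For $H(\hat Y_i,\tilde Y_j)$, note that $\C\left(\left[\begin{smallmatrix}A_i&B_j\\0&\Gamma_iA_j\end{smallmatrix}\right]\right)=\beta_i-b_i$.

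For the ninth bound, write
\[
\Gamma_i(\hat Y_j+\eta)-\tilde Y_j=\Gamma_iB_iX_i+\Gamma_i(e+\eta)-e',
\]
where the entries of $e$ and $e'$ are bounded by $1$ and $\frac12$, respectively. The matrix $[\Gamma_iB_i\ \ \Gamma_i]$ has orthonormal rows, so this vector has second moment at most $(\sqrt{25/12}+\frac12)^2M<4M$. Since $-\log\det\Gamma_i=b_i$, the bound follows.

\subsection{The Inequalities}
Define
\[
\Omega_i\triangleq(O_j,T_i,G_i),\qquad\theta_i\triangleq\tfrac1n\sH(\Omega_i|m_j),\qquad\tilde\sigma_i\triangleq\theta_i-t_i-g_i,\qquad\tilde\tau_i\triangleq b_i+t_i-\theta_i.
\]
Then $\tilde\sigma_i+\tilde\tau_i+g_i=b_i$. The sequences $V_i,F_i,G_j$ are functions of $O_j$. Hence $(m_j,\Omega_i)$ determines $J_i$, $T_j$, $X_j$, and $S_i=\hat Y_j-U_j$.

The inequalities (\ref{eq:region}) are first proved with $\tilde\sigma_i,\tilde\tau_i$ in place of $\sigma_i,\tau_i$. Each step uses (\ref{eq:msg}) and (\ref{eq:single}).

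\emph{Bound (\ref{eq:a}).} The pair $(\hat Y_1,\hat Y_2)$ determines $O_1$ and $O_2$. Hence $\Rs\le h+6.5M$.

\emph{Bound (\ref{eq:b}).} By induction along the schedule, $(m_j,U_i,T_i,F_i,V_i)$ determines $G_i$, $X_j$, and $O_i$. Hence $R_i\le a_i+t_i+r_i+f_i+4.1M$.

Two more bounds of this kind are needed later. The observation $O_i$ determines $m_i$, and $(m_j,U_i,S_i,T_i)$ determines both outputs. Therefore
\begin{equation}\label{eq:cut}
R_i\le d_i+r_i+4.1M,\qquad R_i\le c_i+t_i+6.5M.
\end{equation}

\emph{Bound (\ref{eq:c}).} By induction, $(m_j,O_j,T_i)$ and the symbols of $U_i$ before time $k$ determine $X_j[k]$, and hence $S_i[k]$. With all of $U_i$, they determine $O_i$. Thus
\[
\sH(m_1,m_2)\le\sH(O_j,T_i)+\sum_kH(U_i[k]\,|\,S_i[k]),
\]
which gives (\ref{eq:c}) with $\Delta=7.2M$.

\emph{Bound (\ref{eq:d}).} Since $O_i$ determines $m_i$,
\begin{equation}\label{eq:key}
n(R_i-M+\theta_j)\le\sH(m_i,\Omega_j)\le\sH(O_i,T_j,G_j).
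\end{equation}
The right side is at most $n(d_i+r_i+t_j+g_j+3.1M)$. This gives (\ref{eq:d}) with $\Delta=4.1M$.

\emph{Bound (\ref{eq:e}).} The triple $(m_j,\Omega_i,U_i)$ determines $O_i$. Hence $\sH(m_i|m_j)\le n\theta_i+\sH(U_i|S_i)$, which gives (\ref{eq:e}) with $\Delta=4.1M$.

\emph{Bound (\ref{eq:f}).} Let $\Xi\triangleq(S_i,T_j,G_j)$. It is a function of $(m_j,\Omega_i)$, and also a function of $(m_i,J_j)$. Therefore
\[
\sH(\Xi)\le\sH(\Xi|m_j)+\sI(m_j;m_i,J_j)\le n(\theta_i+t_j+f_j+g_j+M).
\]
The right side of (\ref{eq:key}) is at most $\sH(\hat Y_i|S_i)+nr_i+\sH(\Xi)$. This gives (\ref{eq:f}) with $\Delta=5.1M$.

\emph{Bound (\ref{eq:g}).} Since $\tilde Y_j$ is a function of $(m_j,J_i)$,
\[
n\theta_i\le\sH(J_i)+\sH(O_j|m_j,J_i)\le n(t_i+f_i+g_i)+\sH(O_j|m_j,\tilde Y_j).
\]
Also, $\sH(m_1,m_2)\le\sH(m_i,\tilde Y_j)+\sH(m_j|\tilde Y_j)$. Adding these inequalities and using Fano's inequality twice yields
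\[
\sH(m_1,m_2)+n\theta_i\le\sH(O_i,\tilde Y_j)+\sH(O_j|\tilde Y_j)+n(t_i+f_i+g_i).
\]
This gives (\ref{eq:g}) with $\Delta=9.6M$.

\emph{Bound (\ref{eq:h}).} Order all symbols by the schedule, placing $S_i[k]$ just before the outputs at time $k$. Expand
\[
\sH(S_i,T_1,T_2,\hat Y_1,\hat Y_2)\ge\sH(m_1,m_2)
\]
by the chain rule in this order. The symbols of $T_j$ contribute at most $nt_j$. The outputs contribute at most $\sum_kH(\hat Y_i[k],U_j[k]\,|\,S_i[k])$.

For the remaining symbols, let $\Theta\triangleq(S_i,T_1,T_2,O_j,G_i,F_j)$. At every point of the expansion, the conditioning determines the past of $\Theta$. The past of $\Theta$ in turn determines the past of $J_j$. Hence each symbol $\xi$ of $S_i$ or $T_i$ is a function of $m_i$ and the past of $\Theta$, and it contributes at most $\sI(m_i;\xi\,|\,\text{past of }\Theta)$. These terms sum to at most
\[
\sI(m_i;\Theta)\le\sI(m_i;m_j)+\sH(\Theta|m_j)\le n(M+\theta_i+f_j).
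\]
Thus $\Rs\le\gamma_i-b_i+\theta_i+t_j+f_j+7.5M$, which is (\ref{eq:h}).

\emph{Positive parts.} Finally, set $\sigma_i=\tilde\sigma_i^+$ and $\tau_i=\tilde\tau_i^+$, so that (\ref{eq:st}) holds. Only the inequalities in which a variable has been replaced by zero need to be checked again.
\begin{itemize}
\item In this case, (\ref{eq:d}) and (\ref{eq:e}) follow from (\ref{eq:cut}).
\item Inequality (\ref{eq:f}) follows from (\ref{eq:d}) or (\ref{eq:e}), because $\alpha_i\ge\max\{c_i,d_i\}$.
\item Inequalities (\ref{eq:g}) and (\ref{eq:h}) follow from (\ref{eq:a}), because $h\le\min\{\beta_i,\gamma_i\}+M$. Indeed, up to permutations, $\bH$ is the product of the matrix defining $\beta_i$ or $\gamma_i$ with a matrix of norm $\sqrt2$.
\end{itemize}
Every slack is at most $9.6M+o(1)$, which proves the lemma.

\section{Error Analysis}\label{app:code}
\subsection{Proof of Lemma \ref{lem:pack}}
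Fix an index vector with support $\cS\ne\emptyset$. There are at most $2^{nR(\cS)+O(nM)}$ such vectors. For $\ell\notin\cS$, the vector $y_\ell$ is an integer point of $[-5,5]^{2Mn}$. Fix these points as well, at the cost of a factor $2^{O(nM)}$.

For $\ell\in\cS$, the points $k_\ell\zeta_\ell$ are independent and uniform on the torus. The expected number of admissible $y=(y_\ell)_{\ell\in\cS}$ is therefore the volume of
\[
\{y\in[-5,5]^{2Mn|\cS|}:\ |\Psi y+y_0|\le10\nu\},
\]
where $\Psi y\triangleq\frac1{16}\Phi\sum_{\ell\in\cS}K_\ell^{1/2}y_\ell$ and $y_0$ is fixed. This set lies in a translate of the ellipsoid $|y|^2+|\Psi y|^2\le O(nM)$. The volume of the ellipsoid is at most
\[
2^{O(nM)}\det(I+\Psi^T\Psi)^{-1/2}\le2^{-n\rho_\Phi(\cS)+O(nM)}.
\]
Summing over the index vectors proves the lemma.

\subsection{Proof of Lemma \ref{lem:hash}}
Choose greedily a maximal set $\Lambda\subseteq\mathbb{Z}^{nM}$ in which no two distinct points differ by an element of $\cE(1)$. Every integer point then lies in $\Lambda+\cE(1)$. Rounding moves a vector by less than $\nu$. So every $y$ can be assigned a point $\lambda(y)\in\Lambda$ with $y-\lambda(y)\in\cE(2)$.

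Color the points of $\Lambda$ independently and uniformly with $\lfloor2^{nC}\rfloor$ colors. The hash of $y$ is the color of $\lambda(y)$. The test accepts if this color occurs in the list $\Lambda\cap(\tilde y+\cE(3))$. The point $\lambda(y)$ is in the list if $y-\tilde y\in\cE(1)$, and it is not in the list if $y-\tilde y\notin\cE(5)$.

It remains to show that the list has at most $2^{O(nM)}$ points. In the definition of $\cE(3)$, make the following partitions:
\begin{itemize}
\item each index range into six intervals of length $L_\ell$;
\item each cube into $6^{2Mn}$ cubes of side $\frac12$;
\item the ball of radius $3\nu$ into $2^{O(nM)}$ sets of diameter at most $\nu$.
\end{itemize}
This covers $\cE(3)$ by $2^{O(nM)}$ cells. Any two points of one cell differ by an element of $\cE(1)$. Hence a translate of a cell contains at most one point of $\Lambda$.

\subsection{Proof of Lemma \ref{lem:ach}}
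Lower every layer rate by $\kappa_1M$, where $\kappa_1$ is a large absolute constant, and delete the layers whose rates become nonpositive. Conditions (\ref{eq:loc})--(\ref{eq:fb2}) now hold, for every nonempty set of remaining layers, with a margin that exceeds the $O(M)$ terms of Lemmas \ref{lem:pack} and \ref{lem:hash} combined.

Next lower $R(\lZ_i)$ and $R(\lQ_i)$ by a further $O(M)$, deleting these layers if necessary, until their data fit on the routes allowed to them. This is possible by (\ref{eq:route}). Each user has lost $O(M)$ bits in total. A feedback step whose carriers have all been deleted is skipped.

By Lemma \ref{lem:pack}, with probability tending to one, $\cN(\Phi,\cF)=0$ for each of the five pairs $(\Phi,\cF)$ that appear in (\ref{eq:glob})--(\ref{eq:fb2}). Assume this, and assume that $|N_i|^2\le2nM$ in every block.

Use an independent coloring for every hash. To bound the probability of a first error, each step may be analyzed with the signals that arise when all earlier steps are correct. These signals do not depend on the colorings. In every step, the true candidate passes all tests.

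\emph{Feedback steps.} Let $x$ be the sum of the true codewords of the wanted carriers, and let $\tilde x$ be the corresponding sum for a wrong candidate. Suppose that $y-\tilde y\in\cE(5)$. The true candidate leaves a residual in $\cE(1)$, so $\Phi(x-\tilde x)\in\cE(6)$. A difference of two codewords is a signal from $\cA_\ell(2)$. Hence a nonzero index vector is counted by $\cN(\Phi,\cF)$, where $\cF$ consists of the wanted carriers and $\cM$. This has been excluded.

By Lemma \ref{lem:hash}, each wrong candidate therefore passes with probability at most $2^{-nf_i+O(nM)}$ in step 1, and at most $2^{-ng_i+O(nM)}$ in step 2. The union bound tends to zero by the link conditions in (\ref{eq:fb1}) and (\ref{eq:fb2}).

\emph{Decoder $i$.} Let $x$ be the sum of the true codewords of $\cF_i$. A wrong candidate $\tilde x$ that passes the distance test has $|\bH_i(x-\tilde x)|\le2\nu$. So there are at most $\cN(\bH_i,\cF_i)$ such candidates.

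Suppose that one of them also has $Y_j^\circ-\bH_j\tilde x\in\cE(5)$. Then $\bH_j(x-\tilde x)\in\cE(6)$. That is, $|\bH_j(x-\tilde x-x')|\le6\nu$ for a sum $x'$ of signals from $\cA_{\lP_j}(6)$ and $\cA_{\lZ_j}(6)$. These two layers are weak at Receiver $i$, so $|\bH_ix'|\le\nu$. Hence $|\bH(x-\tilde x-x')|\le9\nu$, which contradicts $\cN(\bH,\cF_1\cup\cF_2)=0$.

The probability that some wrong candidate survives is thus at most $\mathbb{E}\,\cN(\bH_i,\cF_i)\,2^{-nr_i+O(nM)}$. This tends to zero by (\ref{eq:loc}) and Lemma \ref{lem:pack}.

For fixed $\bar n$, the total error probability vanishes as $n\to\infty$, so a deterministic code with the same property exists. Letting $\bar n\to\infty$ removes the rate loss caused by the last block.

\section{Gap Analysis (Proof of Lemma \ref{lem:gap})}\label{app:gap}
\subsection{Matrix Estimates}
Scaling a shaping matrix by a constant changes $\rho_\Phi$ by $O(M)$. Adding one block row or block column of a matrix to another changes $\C$ by $O(M)$. Combining these facts with the identity
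\begin{equation}\label{eq:schur}
\C\left(\Phi_1(I+\Phi_2^T\Phi_2)^{-1/2}\right)=\C\left(\left[\begin{smallmatrix}\Phi_1\\\Phi_2\end{smallmatrix}\right]\right)-\C(\Phi_2)
\end{equation}
gives
\begin{equation}\label{eq:table}
\begin{aligned}
\rho_i(\lP_i)&=c_i-b_i, & \rho_i(\lD_j)&=c_j-a_j, & \rho_i(\lZ_i)&=h-d_j,\\
\rho_i(\lP_i,\lC_j)&=\alpha_i-b_i, & \rho_i(\lP_i,\lD_j)&=\gamma_i-b_i-a_j, & \rho(\lC_i,\lP_j)&\approx\gamma_j-b_j,\\
\rho_i(\lZ_i,\lC_i)&\approx\beta_i-d_j, & \rho_i(\lZ_i,\lC_j)&\approx\beta_j-d_j. &&
\end{aligned}
\end{equation}
The three approximate values need one block operation each. For example, $\rho_i(\lZ_i,\lC_i)+d_j=\C\left(\left[\begin{smallmatrix}A_i&B_j&A_i\\B_i&A_j&0\end{smallmatrix}\right]\right)$. Subtracting the third block column from the first gives the matrix of $\beta_i$, up to a permutation.

Note also that $0\le c_i-b_i\le a_i\le c_i$. Let $\delta_i\triangleq a_i+b_i-c_i$. Three further facts are used.

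\emph{(M1)} Adding to $\cS$ a layer that is weak at Receiver $i$ changes $\rho_i(\cS)$ by $O(M)$. The same is true of adding $\lP_i$ to a set that contains $\lZ_i$. This holds because $K_{\lP_i}\preceq K_{\lZ_i}$: the inverse of a positive definite matrix dominates the zero-padded inverse of any principal block.

\emph{(M2)} If $\cS_0\subseteq\cS$ consists of layers that are weak at Receiver $j$, then $\rho(\cS)\gtrsim\rho_i(\cS_0)+\rho_j(\cS)$. Indeed, $\rho(\cS)-\rho_j(\cS)$ is half the log-determinant of a Schur complement, and so it is nondecreasing in $K_\cS$. At $\cS_0$, it equals $\rho(\cS_0)-\rho_j(\cS_0)\gtrsim\rho_i(\cS_0)$.

\emph{(M3)} If $\lD_i\in\cS$, then $\rho_\Phi(\cS)\gtrsim\rho_\Phi(\cS\cup\{\lC_i\})-a_i$. If also $\lP_i\in\cS$, then $a_i$ can be replaced by $\delta_i$. To see this, note that for $\Sigma\succ0$ and $0\prec K\preceq I$,
\[
\det(\Sigma+\Psi\Psi^T)\le\det(\Sigma+\Psi K\Psi^T)/\det K.
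\]
Apply this on the coordinates of $X_i$, with $K=K_{\lD_i}$ or $K=\frac12(K_{\lD_i}+K_{\lP_i})$. In the first case, $-\frac12\log\det K=a_i$. In the second case, $-\frac12\log\det K\lesssim\delta_i$, because
\[
\det(K_{\lD_i}+K_{\lP_i})=2^{-2a_i-2b_i}\det(2I+A_i^TA_i+B_i^TB_i).
\]

\subsection{Properties of the Allocation}
From (\ref{eq:st}), (\ref{eq:d}), and (\ref{eq:alloc}),
\begin{equation}\label{eq:pos}
\begin{aligned}
v_i>0&\ \Rightarrow\ v_i\le R_i-t_i-b_i+\tau_i,\\
u_i>0&\ \Rightarrow\ u_i\le\sigma_i-f_i\ \text{ and }\ u_i+v_i\le R_i-t_i-f_i,\\
p_i>0&\ \Rightarrow\ p_i\lesssim R_i-\sigma_i.
\end{aligned}
\end{equation}
From (\ref{eq:b}), (\ref{eq:c}), and (\ref{eq:e}),
\begin{equation}\label{eq:caps}
v_i\lesssim c_i-b_i,\qquad p_i\lesssim c_i-b_i+t_i,\qquad w_i\lesssim r_i,\qquad w_i\lesssim c_i-a_i.
\end{equation}
Each of $v_i+u_i$, $p_i+u_i$, $v_i+w_i$, and $p_i+w_i$ is $\lesssim R_i$. For the first two, use (\ref{eq:pos}). For the last two, use (\ref{eq:caps}) and $c_i-b_i\le a_i$. Consequently,
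\begin{equation}\label{eq:tot}
R_i\le R(\lP_i,\lC_i,\lD_i,\lZ_i,\lQ_i)\lesssim R_i,\qquad R(\lC_i,\lD_i,\lQ_i)\lesssim R_i-p_i\le d_j+r_j-R_j.
\end{equation}
Since $\rho_\Phi$ is monotone, only sets $\cS$ of layers with positive rates need to be checked. For such sets:
\begin{itemize}
\item $\lZ_i\in\cS$ implies $R(\lP_i,\lZ_i)=p_i=\Rs-d_j-r_j$;
\item $\lC_i\in\cS$ implies $R(\lC_i,\lD_i)=u_i>0$;
\item $\lD_i\in\cS$ implies $w_i=R_i-t_i-f_i-a_i$.
\end{itemize}

\subsection{Condition (\ref{eq:loc})}
By symmetry, take $i=1$. First it is shown that
\begin{equation}\label{eq:only}
R(\cS)\lesssim\rho_1(\cS)\quad\text{for }\cS\subseteq\{\lP_1,\lZ_1,\lD_2\}.
\end{equation}
For $\{\lP_1\}$ and $\{\lD_2\}$, this is (\ref{eq:caps}). For $\{\lP_1,\lD_2\}$, (\ref{eq:h}) gives
\[
v_1+w_2\le\Rs+\tau_1-t_1-t_2-f_2-b_1-a_2\lesssim\gamma_1-b_1-a_2.
\]
If $\lZ_1\in\cS$, then $R(\cS)\le p_1+w_2\lesssim\Rs-d_2\lesssim h-d_2$.

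Now let $\cS\subseteq\cF_1$. If $\cS$ contains $\lQ_1$, or $\lQ_2$, or both $\lC_1$ and $\lC_2$, then $\rho_1(\cS)\ge d_1$, while $R(\cS)\lesssim d_1+r_1$ by (\ref{eq:tot}). Otherwise there are five cases. Each is compared with (\ref{eq:table}), or with $\rho_1(\lC_1)=a_1$ and $\rho_1(\lC_2)=b_2$.
\begin{enumerate}
\item \emph{Neither $\lC_1$ nor $\lC_2$ is in $\cS$.} Apply (\ref{eq:only}) to $\cS\setminus\{\lD_1\}$, and use $w_1\lesssim r_1$.

\item \emph{$\lC_1\in\cS$ and $\lD_2\notin\cS$.} If $\lZ_1\notin\cS$, then $R(\cS)\le u_1+v_1\lesssim a_1+r_1$ by (\ref{eq:b}). If $\lZ_1\in\cS$, then (\ref{eq:g}) gives
\[
R(\cS)\le p_1+u_1\le\Rs+\sigma_1-f_1-d_2-r_2\lesssim\beta_1-d_2+r_1.
\]

\item \emph{$\lC_2\in\cS$ and $\lD_1\notin\cS$.} If neither $\lP_1$ nor $\lZ_1$ is in $\cS$, then $R(\cS)\le u_2\le b_2$. If $\lP_1\in\cS$ and $\lZ_1\notin\cS$, then (\ref{eq:f}) gives
\[
R(\cS)\le v_1+u_2\le R_1+\sigma_2+\tau_1-t_1-f_2-b_1\lesssim\alpha_1-b_1+r_1.
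\]
If $\lZ_1\in\cS$, then $R(\cS)\le p_1+u_2\lesssim\beta_2-d_2+r_1$ by (\ref{eq:g}).

\item \emph{$\lC_1,\lD_2\in\cS$.} By (M1), $\lP_2$ may be added to $\cS$ when evaluating $\rho_1$. Then (M3) gives $\rho_1(\cS)\gtrsim d_1-\delta_2$. By (\ref{eq:c}),
\[
R(\cS)\lesssim R_1+w_2\le\Rs-t_2-a_2\lesssim d_1-\delta_2+r_1.
\]

\item \emph{$\lC_2,\lD_1\in\cS$.} Let $x\triangleq R(\cS\cap\{\lP_1,\lZ_1\})$. By (\ref{eq:d}),
\[
R(\cS)\le x+w_1+u_2\le x+R_1+\sigma_2-t_1-a_1\lesssim(x-t_1)+d_1-a_1+r_1.
\]
If $x=0$, (M3) gives $\rho_1(\cS)\gtrsim d_1-a_1$, which suffices. If $x>0$, (M1) and (M3) give $\rho_1(\cS)\gtrsim d_1-a_1+c_1-b_1$. This suffices because $x-t_1\lesssim c_1-b_1$ by (\ref{eq:caps}).
\end{enumerate}

\subsection{Condition (\ref{eq:glob})}
If $\cS$ contains $\lQ_1$, or $\lQ_2$, or both $\lC_1$ and $\lC_2$, then $R(\cS)\lesssim\Rs\lesssim h\le\rho(\cS)$.

If $\lZ_i\in\cS$, let $\cS'\triangleq\cS\setminus\{\lP_i,\lZ_i\}$, which is a subset of $\cF_j$. By (\ref{eq:a}), (\ref{eq:loc}), and (M2),
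\[
R(\cS)\le p_i+R(\cS')\lesssim(h-d_j-r_j)+\rho_j(\cS')+r_j=\rho_i(\lZ_i)+\rho_j(\cS')\lesssim\rho(\cS).
\]

If $\cS\subseteq\{\lP_1,\lD_2,\lP_2,\lD_1\}$, apply (\ref{eq:only}) to $\cS\cap\{\lP_1,\lD_2\}$ and its mirror image to $\cS\cap\{\lP_2,\lD_1\}$. Then use (M2).

Up to symmetry, the remaining case is $\lC_1\in\cS\subseteq\{\lC_1,\lP_1,\lD_1,\lP_2,\lD_2\}$. The layers of User 1 contribute at most $u_1+v_1\le R_1-t_1-f_1$. The four possibilities for User 2 are as follows.
\begin{center}
\begin{tabular}{llll}
$\cS\cap\{\lP_2,\lD_2\}$ & $R(\cS)\lesssim$ & $\rho(\cS)\gtrsim$ & Reason\\\hline
$\emptyset$ & $R_1-t_1$ & $c_1$ & (\ref{eq:e})\\
$\{\lP_2\}$ & $\Rs+\tau_2-t_1-t_2-f_1-b_2$ & $\gamma_2-b_2$ & (\ref{eq:h}), (\ref{eq:table})\\
$\{\lD_2\}$ & $\Rs-a_2$ & $h-a_2$ & (\ref{eq:a}), (M3)\\
$\{\lP_2,\lD_2\}$ & $\Rs-a_2+c_2-b_2$ & $h-\delta_2$ & (\ref{eq:a}), (\ref{eq:caps}), (M3)
\end{tabular}
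\end{center}

\subsection{Conditions (\ref{eq:fb1})--(\ref{eq:route})}
The subscript $i$ is dropped from rates, layers, and channel quantities. Note that $z'=(R-t-f-\pi)^+$. Since $\pi\le v+g$ and $\pi\le a$, it follows that $z'\ge\max\{u,w\}$. Hence $R(\lC')\ge0$, and all rates are nonnegative. By (\ref{eq:caps}), $v\lesssim\pi$, so $R(\lP,\lP')\approx\pi$.

\emph{Condition (\ref{eq:fb1}).} The total rate of $\lC,\lC',\lC'',\lD$ is $z$. Both $R-t-v-g\le\sigma\le b$ and $R-t-(c-b)\lesssim b$ hold, so $z\lesssim b$. This covers every set containing $\lC$, $\lC'$, or $\lC''$. The set $\{\lD\}$ is covered by $w\lesssim c-a$. Also, $R(\lC'')\le f$.

\emph{Condition (\ref{eq:fb2}).} Subsets of $\{\lP,\lP'\}$ have rate $\lesssim\pi\le c-b$. If $\cS$ contains $\lC$ or $\lC'$ with positive rate, then $z'>0$ and
\[
R(\cS)\lesssim\pi+z'-w=R-t-f-w\le a\le\rho_i(\cS).
\]
Moreover, $z'-u\le v+g-\pi$. Hence $R(\lP',\lC')\lesssim(\pi-v)+(v+g-\pi)=g$.

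\emph{Condition (\ref{eq:route}).} By (\ref{eq:caps}), $p\lesssim t+c-b$. By (\ref{eq:pos}), $p\lesssim(R-\sigma)^+\le t+g+v$. Therefore $p\lesssim t+\pi$, and $R(\lZ)\lesssim t+R(\lP')$. Finally, $R\le t+\pi+z$ and (\ref{eq:tot}) give
\[
R(\lZ,\lQ)\lesssim R-v-\max\{u,w\}\le t+(\pi-v)+(z-\max\{u,w\})\le t+R(\lP',\lC',\lC'').
\]
This completes the proof.

\section{The Linear Deterministic Model (Proof of Theorem \ref{thm:ldm})}\label{app:ldm}
\emph{Upper bound.} In Appendix \ref{app:ub}, omit $W$ and the rounding. Let $\tilde Y_j$ be the class of $A_jX_j$ modulo the column space of $B_i$. The entropy of a linear function of $X$ is at most its rank times $\log q$, and the conditional version holds with a difference of ranks. Hence (\ref{eq:msg}) and (\ref{eq:single}) hold with no additive terms. Also, $h\le\min\{\beta_i,\gamma_i\}$. The same steps place every achievable pair in $\mathcal{R}(\epsilon)$ for all $\epsilon>0$, and so in $\mathcal{R}(0)$ by compactness.

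\emph{Codebooks.} Replace the shaping matrices by subspaces of $\mathbb{F}_q^{2M}$:
\begin{itemize}
\item for $\lP_i$, $\lC_i$, and $\lD_i$, take $\ker B_i$, $\mathbb{F}_q^M$, and $\ker A_i$, inside the space of $X_i$;
\item for $\lZ_i$, take $\ker\bH_j$;
\item for $\lQ_i$, take the whole space.
\end{itemize}
Each carrier uses the subspace of the layer that it is shaped like. Let $\rho_\Phi(\cS)$ be $\log q$ times the dimension of the image under $\Phi$ of the sum of the subspaces in $\cS$. Weak layers now vanish at the corresponding receiver.

Each codebook is a uniformly random linear map into the $n$-fold product of its subspace. A nonzero index vector with support $\cS$ is annihilated by $\Phi$ with probability $2^{-n\rho_\Phi(\cS)}$, which replaces Lemma \ref{lem:pack}. Every set $\cE(s)$ becomes the image under $\Phi$ of the sum of the codebooks in $\cM$, which is a subspace. Coloring its cosets at random replaces Lemma \ref{lem:hash}. The distance test becomes an equality test. The proof of Lemma \ref{lem:ach} then applies with any $\epsilon>0$ in place of the $O(M)$ loss, provided that (\ref{eq:cond}) holds exactly.

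\emph{Allocation.} Identity (\ref{eq:schur}) becomes the formula for the rank of $\Phi_1$ on $\ker\Phi_2$, so all entries of (\ref{eq:table}) are equalities. The facts (M1)--(M3) also hold with no loss:
\begin{itemize}
\item (M1) holds because weak layers vanish and the subspace of $\lP_i$ lies in that of $\lZ_i$;
\item (M2) is the rank inequality for a block triangular matrix;
\item (M3) holds because $\ker A_i$ and $\ker A_i+\ker B_i$ have codimensions $a_i/\log q$ and $\delta_i/\log q$.
\end{itemize}
For a pair in $\mathcal{R}(0)$, every $\lesssim$ in Appendix \ref{app:gap} is therefore $\le$, and (\ref{eq:cond}) holds exactly. This proves the theorem.

\end{document}
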